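# Cross-Composition Against Interactive Preprocessing: A Uniform Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Jansen and Kratsch proved that if an NP-hard set cross-composes into a parameterized problem $Q$, then a polynomial kernel for $Q$ implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Fomin and Golovach recently strengthened the conclusion to $\mathrm{NP}=\mathrm{coNP}$. Their argument does not cover preprocessing that uses the replies of a solver, such as Turing kernelization, where the lower bounds rest on non-uniform advice.

We show that this advice can be constructed. For OR- and AND-cross-compositions, a randomized interactive preprocessing algorithm that sends $k^{O(1)}N^{o(1)}$ bits on inputs of size $N$ implies both $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ and $\mathrm{PH}=\mathrm{BPP}^{\mathrm{NP}}$. This holds for any number of rounds if the solver answers NP queries, and for an arbitrary solver if the number of rounds is constant. The latter restriction is optimal for relativizing proofs: with any unbounded number of rounds, the collapse fails relative to an oracle.

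## 1 Introduction

Preprocessing is used to reduce the amount of data that an expensive solver has to handle. A *polynomial kernel* is the simplest model of this process: an instance $(x,k)$ is replaced in polynomial time by one equivalent instance of size $k^{O(1)}$. In several richer models the preprocessing continues after the solver has replied. A *Turing kernel* chooses small queries adaptively, and an *approximate kernel* [18] receives a solution of the reduced instance and lifts it to the input.

The lower bound theory began with Bodlaender et al. [2] and Fortnow and Santhanam [12]. Its standard form is due to Bodlaender, Jansen and Kratsch [3, Theorem 9]: a cross-composition from an NP-hard set, together with a polynomial kernel, implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The polynomial hierarchy then collapses to its third level [20], and further to $\mathrm S_2^{\mathrm{NP}}$ [6].

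Later work went in two directions. The first strengthens the conclusion. Drucker [8] treated AND-compositions and randomized kernels, and obtained the uniform inclusion $\mathrm{NP}\subseteq\mathrm{coAM}$. For deterministic kernels Fomin and Golovach [11] obtained $\mathrm{NP}=\mathrm{coNP}$. They also cover approximate kernels, under additional assumptions on the lifting algorithm.

The second direction weakens the hypothesis. Dell and van Melkebeek [7] allowed interaction with an oracle, charging only for the bits sent to it. Fluschnik, Heeger and Hermelin [10] bounded the number of queries of Turing kernels. In both cases the conclusion is $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

**Our results.** We prove a uniform collapse for interactive preprocessing (Theorem 5). From a cross-composition and a protocol of low cost we obtain a randomized polynomial-time algorithm with a SAT oracle that *constructs* nondeterministic circuits for unsatisfiability. This gives $\mathrm{PH}=\mathrm{BPP}^{\mathrm{NP}}$ in addition to the classical inclusion. Table 1 gives an overview.

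| Preprocessing | Earlier collapse of PH | This paper |
|---|---|---|
| Deterministic kernel | $\mathrm{NP}$ [11] | no improvement |
| Randomized kernel | $\mathrm{AM}$ [8] | no improvement |
| NP solver, any number of rounds | $\mathrm S_2^{\mathrm{NP}}$ [6, 7] | $\mathrm{BPP}^{\mathrm{NP}}$ |
| Any solver, $O(1)$ rounds | $\mathrm S_2^{\mathrm{NP}}$ [6, 7] | $\mathrm{BPP}^{\mathrm{NP}}$ |
| Any solver, $\omega(1)$ rounds | $\mathrm S_2^{\mathrm{NP}}$ [6, 7] | $\mathrm{BPP}^{\mathrm{NP}}$ fails relative to an oracle |

**Table 1** Consequences of preprocessing a cross-composable problem at polynomial cost. The entries from [7] refer to deterministic protocols and OR. The new collapse also allows two-sided error and AND.

One would most like to conclude $\mathrm{NP}=\mathrm{coNP}$ for all protocols. We do not prove this, and we show that no relativizing proof can. The conclusion $\mathrm{NP}=\mathrm{coNP}$ fails relative to an oracle already for deterministic Turing kernels with few queries (Proposition 16). For unrestricted protocols even our conclusion fails (Theorem 17). The latter oracle also shows that our collapse does not follow from $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ by a relativizing argument.

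The proof uses several known ideas. Drucker [8] showed that a short output is insensitive to a typical input coordinate. Constructing circuits with an NP oracle goes back to Bshouty et al. [5], and we combine weak tests by boosting [13]. Replacing upper bounds by lower bounds and a known total is familiar from [4, 9], and sending bits through noise is used in [1]. Our central step, Lemma 10, applies the last two ideas to a sample of transcripts. It gives every instance a certificate either that it affects the conversation noticeably or that it leaves a noticeable part of it unchanged. Checking these certificates does not require the solver.

**Organization.** Section 2 contains preliminaries. Section 3 defines the model and proves the main theorem. Section 4 gives applications, and Section 5 the limits of the method.

## 2 Preliminaries

A parameterized problem is a set $Q\subseteq\{0,1\}^*\times\mathbb N$. Parameters are written in unary, and the size of $(x,k)$ is $N=|x|+k$. A *polynomial Turing kernel* decides $Q$ in polynomial time using queries to $Q$ of size $k^{O(1)}$.

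By SAT we mean circuit satisfiability. We use an encoding that permits padding and in which fixing a variable preserves the length. Malformed strings denote the constant false. A *nondeterministic circuit* accepts an input if some setting of its auxiliary inputs makes it output 1. The *distance* of two distributions is their total variation distance. Logarithms are binary.

▶ **Definition 1** ([3]). A *polynomial equivalence relation* is decidable in polynomial time and has $m^{O(1)}$ classes on strings of length at most $m$. An *OR-cross-composition* of $L$ into $Q$ is a polynomial-time algorithm that maps strings $x_1,\dots,x_t$ of maximum length $m$, all in one class of such a relation, to an instance $(x^*,k^*)$ such that:

1. $(x^*,k^*)\in Q$ if and only if some $x_i$ is in $L$;
2. $k^*\le(m+\log t)^{O(1)}$.

For an *AND-cross-composition*, replace "some" by "every".

A nondeterministic circuit *represents* a function $g$ with values in $\mathbb N$ if it accepts exactly the pairs $(x,K)$ with $1\le K\le g(x)$, where $K$ is written in binary. A represented function can be evaluated by binary search with a SAT oracle. We use standard hashing results in the following form.

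▶ **Lemma 2** ([14, 15, 19]). *Let $C(x,z)$ be a nondeterministic circuit, and let $f(x)$ count the strings $z$ for which $C$ accepts $(x,z)$. In randomized time polynomial in $|C|$, $n$ and $1/\eta$ one can do the following.*

1. *Construct a circuit that, with probability at least $1-2^{-n}$, represents a function $\tilde f$ with $f\le\tilde f\le(1+\eta)f$ everywhere.*
2. *Given $x$ with $f(x)>0$ and a SAT oracle, sample within distance $\eta$ of the uniform distribution on the accepted strings $z$.*

**Proof.** The Goldwasser–Sipser lower bound protocol is a two-message public-coin protocol for sets with nondeterministic membership tests. Applied to a Cartesian power, it distinguishes $K\le f(x)$ from $K>(1+\eta)f(x)$. Reduce its error enough for a union bound over all $(x,K)$, and hard-wire random coins. Accept $(x,K)$ if the protocol accepts some $(x,K')$ with $K'\ge K$. For the second part, choose $z$ bit by bit, in proportion to sufficiently accurate counts of the accepted extensions. ◀

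## 3 Interactive Preprocessing

### 3.1 The Definition

The following is a randomized form of the oracle communication protocols of [7].

▶ **Definition 3** (Admissible protocol). A *protocol* has two players. Alice holds an input of size $N$ and runs in randomized polynomial time. In each round she sends a nonempty message, and Bob returns a reply of length $N^{O(1)}$ that is determined by $N$ and her messages so far. The final *verdict* is an arbitrary function of $N$ and her messages, and must be correct with probability at least $2/3$. The *cost* is the maximum number of bits that Alice sends.

The protocol is *admissible* if

- **(a)** Bob's replies are computable in time $N^{O(1)}$ with a SAT oracle, or
- **(b)** the number of rounds is bounded by a constant.

A polynomial Turing kernel with $q$ queries for a problem in NP is a protocol of type (a) and cost $(q+1)k^{O(1)}$. Type (b) includes kernels for arbitrary problems and compressions into arbitrary languages. It also includes non-uniform kernels, since Bob can supply the advice, and algorithms that ask a constant number of batches of queries to any language.

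▶ **Definition 4.** A language is *constructible* if there is a randomized polynomial-time algorithm with a SAT oracle that, on input $1^n$, outputs with probability $1-o(1)$ a nondeterministic circuit accepting exactly its strings of length $n$.

▶ **Theorem 5.** *Let $L$ be NP-hard under Karp reductions, and suppose that $L$ OR- or AND-cross-composes into $Q$. If $Q$ has an admissible protocol of cost $k^{O(1)}N^{o(1)}$, then $\overline{\mathrm{SAT}}$ is constructible. Consequently,*
$$\mathrm{NP}\subseteq\mathrm{coNP/poly}\qquad\text{and}\qquad\mathrm{PH}=\mathrm{BPP}^{\mathrm{NP}}.$$

We first justify the last sentence.

▶ **Lemma 6.** *If $\overline{\mathrm{SAT}}$ is constructible, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ and $\mathrm{PH}=\mathrm{BPP}^{\mathrm{NP}}$.*

**Proof.** The first claim is immediate. The constructible languages include P and are closed under polynomially bounded existential quantification. Under the hypothesis they are also closed under complement. Indeed, hard-wiring $x\in\{0,1\}^n$ into a nondeterministic circuit $C$ gives a SAT instance that is unsatisfiable exactly when $C$ rejects $x$. Pad these instances to a common length $n'\ge n$, and apply a circuit constructed for $\overline{\mathrm{SAT}}$ at length $n'$.

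Thus every language in PH is constructible. One further SAT query evaluates the circuit, so $\mathrm{PH}\subseteq\mathrm{BPP}^{\mathrm{NP}}$. The reverse inclusion holds unconditionally, by relativizing $\mathrm{BPP}\subseteq\Sigma_2^p$ [17]. ◀

### 3.2 How Protocols Yield Small Circuits

This section proves the following statement about lists of SAT instances.

▶ **Theorem 7.** *Let $t=n^c$ for a positive integer $c$. If the OR or the AND of $t$ SAT instances of length $n$ has an admissible protocol of cost $o(t)$, then $\overline{\mathrm{SAT}}$ is constructible.*

Fix a large $n$. "With high probability" means with probability $1-n^{O(1)}2^{-n}$. Let $A\subseteq\{0,1\}^n$ consist of the unsatisfiable instances in the OR case, and of the satisfiable instances in the AND case. In both cases the protocol decides whether its input lies in $A^t$.

Put $\kappa=10^{-8}$. By a constant number of parallel repetitions, self-delimiting encodings and padding, we may assume the following.

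- The error is at most $\kappa$.
- Alice runs in polynomial time and sends exactly $s\le\kappa t$ bits, whatever replies she receives.
- Replies have one fixed polynomial length. They follow every bit in type (a), and each of $\rho=O(1)$ blocks of fixed length in type (b).

A *strategy* is a choice of replies and verdicts, defined for all sequences of bits, to be used with this Alice.

A *source* is a nondeterministic circuit accepting a nonempty set of pairs $(x,z)$ with $|x|=n$. Its distribution is that of $x$ in a uniformly random accepted pair. Consider two sources whose distributions $\pi_0$ and $\pi_1$ are supported inside and outside $A$, respectively. Let $\mu_0=\pi_0^t$. Obtain $\mu_1$ from $\mu_0$ by replacing a uniformly random coordinate with a sample from $\pi_1$.

Our first step makes Bob efficient on these two distributions.

▶ **Lemma 8.** *Given the two sources, one can construct in randomized polynomial time a strategy whose replies are computable in polynomial time with a SAT oracle. With high probability, its error is at most $4\kappa$ under each of $\mu_0$ and $\mu_1$.*

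**Proof.** For type (a) use the given strategy. For type (b), regard the verdict as Bob's last move.

Let $\Omega$ consist of all tuples comprising a bit $\beta$, a coordinate, $t$ accepted pairs of the first source, one accepted pair of the second, and Alice's coins. Membership in $\Omega$ has a nondeterministic circuit. A uniform element determines an input distributed as $\mu_\beta$, and $\beta$ determines the correct verdict.

Define a represented function $g$ on histories $v$ of messages and replies, working backwards.

- If $v$ is complete, count the elements of $\Omega$ for which the verdict in $v$ is correct and Alice, given the replies in $v$, sends the messages in $v$. Let $g(v)$ be the approximation of this count from Lemma 2.
- If Bob moves next, put $g(v)=\max_a g(va)$. This is represented by guessing $a$.
- If Alice moves next, then $\sum_a g(va)$ counts the pairs $(a,K)$ with $1\le K\le g(va)$. Let $g(v)$ be its approximation from Lemma 2.

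There are constantly many stages, so the circuits have polynomial size.

The new strategy always plays the first move that maximizes $g$, which can be found with a SAT oracle. Suppose that all approximations are valid. By backward induction, no strategy is correct on more than $g(\emptyset)$ elements of $\Omega$, and the new one is correct on at least $g(\emptyset)/(1+\eta)^{\rho+1}$ elements. The original strategy shows that $g(\emptyset)\ge(1-\kappa)|\Omega|$. For a small constant $\eta$ the new error is therefore at most $2\kappa$, and at most $4\kappa$ for each value of $\beta$. ◀

Fix such a strategy. We now slow the protocol down. Alice transmits each bit as an odd number $O(\log s)$ of copies, each flipped independently with probability $1/4$. Bob decodes by majority and follows his strategy on the decoded bits. With enough copies this adds at most $\kappa$ to the error. A *transcript* is the string of all noisy bits. Each of its prefixes determines the replies given so far.

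Let $Y$ be a list of $M=t^2/\kappa$ strings of length $n$. Let $P$ be the distribution of the transcript when the $t$ inputs are independent uniform entries of $Y$. Let $P_x$ be its distribution when, in addition, a uniformly random input is replaced by $x$. Write $\Delta_Y(x)$ for the distance between $P$ and $P_x$.

The next lemma adapts Drucker's stability argument [8].

▶ **Lemma 9.** *Suppose that the distribution of $Y$ is within distance $\kappa$ of $\pi_0^M$. Then, for $x$ independent of $Y$,*
$$\mathbb E_{Y,\,x\sim\pi_0}[\Delta_Y(x)]\le10^{-3}\qquad\text{and}\qquad\mathbb E_{Y,\,x\sim\pi_1}[1-\Delta_Y(x)]\le10^{-3}.$$

**Proof.** We assume $Y\sim\pi_0^M$, which changes each expectation by at most $\kappa$.

Take any fixed list $Z$, let $X=(X_1,\dots,X_t)$ consist of independent uniform entries of $Z$, and let $\tau$ be the transcript. Given the earlier noisy bits, each group of copies depends on $X$ only through one bit. The chain rule and independence give
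$$\sum_i I(X_i;\tau)\le I(X;\tau)\le s.$$
By convexity of relative entropy, the average of $D(P_x\|P)$ over the entries $x$ of $Z$ is at most $s/t\le\kappa$. By the inequalities of Pinsker and Jensen, the average of $\Delta_Z(x)$ is at most $\sqrt\kappa$.

Now let $Z$ be $Y$ with $x\sim\pi_0$ appended. Its entries are exchangeable, so $\mathbb E[\Delta_Z(x)]\le\sqrt\kappa$. Removing the last entry changes each of $P$ and $P_x$ by at most $t/(M+1)\le\kappa$. The first expectation is thus at most $\sqrt\kappa+2\kappa$.

For the second, let $S$ be the set of transcripts with verdict "in $A^t$". Then $1-\Delta_Y(x)\le P(\overline S)+P_x(S)$. The $t$ positions drawn from $Y$ are distinct except with probability $t^2/M=\kappa$. When they are distinct, the inputs in the two experiments, averaged over $Y$ and $x$, have distributions $\mu_0$ and $\mu_1$. The expectation is thus at most $2(4\kappa+\kappa+\kappa)$. ◀

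The next step turns this statistical difference into certificates.

▶ **Lemma 10.** *Given $Y$ and the strategy, one can construct in randomized polynomial time with a SAT oracle two nondeterministic circuits $\mathsf{Near}$ and $\mathsf{Far}$. With high probability, the following hold for all $x\in\{0,1\}^n$:*

1. *at least one of the two circuits accepts $x$;*
2. *if $\Delta_Y(x)\le1/200$, then $\mathsf{Far}$ rejects $x$;*
3. *if $\Delta_Y(x)\ge1-1/200$, then $\mathsf{Near}$ rejects $x$.*

*Their size is bounded by a polynomial in $n$ that does not depend on the strategy.*

**Proof.** For a prefix $v$, let $P(v)$ and $P_x(v)$ be the probabilities that the transcript begins with $v$, and put $r_x(v)=P_x(v)/P(v)$. Under both distributions, each value of the next bit has conditional probability in $[1/4,3/4]$. Hence $r_x$ is well defined, starts at 1, and grows by a factor of at most 3 per bit.

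Define two families of events about a transcript $\tau$:
$$E_x(c)=\{r_x(\tau)\ge c\},\qquad F_x(c)=\{r_x(v)\ge c\text{ for some prefix }v\text{ of }\tau\}.$$

Stop a transcript at its first prefix with $r_x\ge2$, or at its end if there is none. In the first case the ratio is below 6. In the second it is below 2, and below $1/4$ unless $E_x(1/4)$ occurs. Summing over all stopping points $v$ gives
$$1=\sum_vP(v)r_x(v)\le6P(F_x(2))+2P(E_x(1/4))+\tfrac14.$$
Therefore
$$\max\{P(F_x(2)),\,P(E_x(1/4))\}\ge\tfrac3{32}>0.09.\tag{1}$$

Splitting $F_x(3/2)$ according to the first prefix with ratio at least $3/2$ shows that $P_x(F_x(3/2))\ge\frac32P(F_x(3/2))$. Also, $1-\Delta_Y(x)=\mathbb E_{\tau\sim P}\min\{1,r_x(\tau)\}$. These two facts give
$$P(F_x(3/2))\le2\Delta_Y(x),\qquad P(E_x(3/16))\le\tfrac{16}3(1-\Delta_Y(x)).\tag{2}$$

Use the SAT oracle to sample $O(n)$ independent transcripts from $P$, and record Bob's replies. By Hoeffding's inequality, with high probability the sample frequency of each of the $4\cdot2^n$ events in (1) and (2) is within $0.02$ of its probability.

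Let $v$ be a prefix of a sampled transcript. The random choices of a run are the positions in $Y$, the replaced coordinate, Alice's coins and the noise. Whether given choices produce $v$ can be checked without an oracle: simulate Alice with the recorded replies, and reject at the first deviation from $v$. Thus $P_x(v)$ and $P(v)$ are, up to a common denominator, counts defined by circuits of size $n^{O(1)}$.

Apply Lemma 2 with $\eta=1/8$. It gives a represented approximation $\tilde q_v(x)$ of the first count and, using the oracle, a numerical approximation $\tilde p_v$ of the second. Let $T_{v,c}$ be the nondeterministic circuit that tests $\tilde q_v(x)\ge\frac89c\,\tilde p_v$. Since $(8/9)^2\ge3/4$,
$$r_x(v)\ge c\ \Longrightarrow\ T_{v,c}\text{ accepts }x\ \Longrightarrow\ r_x(v)\ge\tfrac34c.$$

The circuit $\mathsf{Near}$ accepts $x$ if $T_{\tau,1/4}$ accepts $x$ for at least a $0.06$ fraction of the sampled transcripts $\tau$. The circuit $\mathsf{Far}$ accepts $x$ if at least a $0.06$ fraction have a prefix $v$ for which $T_{v,2}$ accepts $x$. Both are monotone combinations of nondeterministic circuits, and hence nondeterministic circuits.

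Claim 1 follows from (1). In claims 2 and 3, the relevant probability in (2) is below $0.03$, so its sample frequency is below $0.05$. Finally, the circuits contain recorded replies but no description of the strategy, which gives the size bound. ◀

Boosting these tests replaces large circuits by small ones.

▶ **Lemma 11.** *There is a polynomial $p$ with the following property. Suppose we are given nondeterministic circuits for nonempty sets $U_0\subseteq A$ and $U_1\subseteq\{0,1\}^n\setminus A$. In randomized polynomial time with a SAT oracle one can construct nondeterministic circuits $G_0,G_1$ of size at most $p(n)$ such that, with high probability, each $G_\beta$ accepts all of $U_\beta$ and nothing in $U_{1-\beta}$.*

**Proof.** We construct $J=10n$ pairs $(\mathsf{Near}_j,\mathsf{Far}_j)$. A pair *errs* on $x\in U_0$ if $\mathsf{Far}_j$ accepts $x$, and on $x\in U_1$ if $\mathsf{Near}_j$ accepts $x$. Let $e_j(x)$ count the errors on $x$ among the first $j$ pairs, and put
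$$W_{\beta,j}=\sum_{x\in U_\beta}2^{e_j(x)}.$$

In step $j$, source $\beta$ accepts $(x,z)$ if $x\in U_\beta$, $z\in\{0,1\}^{j-1}$, and pair $i$ errs on $x$ whenever $z_i=1$. This is a nondeterministic condition, and $\pi_\beta(x)$ is proportional to $2^{e_{j-1}(x)}$. Obtain a strategy from Lemma 8, then sample $Y$ by Lemma 2, and obtain pair $j$ from Lemma 10.

Call the step successful if the guarantees of Lemmas 8 and 10 hold. For a strategy meeting its guarantee, Lemma 9 and Markov's inequality show that the expected $\pi_0$-mass of $\{\Delta_Y>1/200\}$ is at most $1/5$. The same holds for the $\pi_1$-mass of $\{\Delta_Y<1-1/200\}$. In a successful step all errors lie in these sets.

The step multiplies $W_{\beta,j-1}$ by one plus the $\pi_\beta$-mass of the errors. Hence
$$\mathbb E\big[W_{\beta,J}\cdot\mathbf 1_{\text{all steps successful}}\big]\le2^n(6/5)^J\le2^{-n}\,2^{J/2}.$$
So with high probability all steps are successful and $e_J(x)<J/2$ for every $x\in U_0\cup U_1$.

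Let $G_0$ accept if more than half of the circuits $\mathsf{Near}_j$ accept, and define $G_1$ likewise from the circuits $\mathsf{Far}_j$. The bound on $e_J$ shows that $G_\beta$ rejects $U_{1-\beta}$. Together with claim 1 of Lemma 10, it shows that $G_\beta$ accepts $U_\beta$. The size bound follows from Lemma 10. ◀

**Proof of Theorem 7.** For $i=0,\dots,n$ we construct a nondeterministic circuit $C_i$ that accepts only unsatisfiable instances of length $n$, and accepts all of those with at most $i$ variables. The circuit $C_0$ accepts the false instances without variables.

Given $C_{i-1}$, let $C_i'$ accept $x$ if $C_0$ accepts $x$, or if $C_{i-1}$ accepts both restrictions of $x$ on its first variable. Then $C_i'$ has the required acceptance properties. Apply Lemma 11 to the set accepted by $C_i'$ and the set of all satisfiable instances of length $n$, in the order determined by $A$. Let $C_i$ be the output that accepts the former set and rejects the latter.

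Each $C_i$ with $i\ge1$ has size at most $p(n)$, so the whole construction takes polynomial time. With high probability all steps succeed, and $C_n$ is the desired circuit. ◀

### 3.3 How Cross-compositions Imply the Collapse

We follow the reduction of [3], in a form that also yields quantitative bounds.

▶ **Theorem 12.** *Let $L$ be NP-hard under Karp reductions, and consider an algorithm satisfying Definition 1, for OR or AND, except possibly for condition 2. Suppose that an admissible protocol is correct on its outputs and has cost at most $t^{1-\delta}m^{O(1)}$ on them, for some fixed $0<\delta<1$. Then $\overline{\mathrm{SAT}}$ is constructible.*

**Proof.** Given $t$ SAT instances of length $n$, Alice reduces them to $L$. She splits the results into $n^{O(1)}$ equivalence classes and composes each class. She announces the sizes of the composed instances and runs the protocol $O(\log n)$ times on each. The runs are sequential for type (a) and parallel for type (b). The verdict is the OR, respectively the AND, of the majority verdicts.

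This protocol is admissible and has error at most $1/3$. Its cost is at most $t^{1-\delta}n^a$ for a constant $a$ independent of $t$. For $t=n^c$ with $c>a/\delta$ the cost is $o(t)$, so Theorem 7 applies. ◀

**Proof of Theorem 5.** A composed instance has $k\le(m+\log t)^{O(1)}$ and $N\le(tm)^{O(1)}$. The cost on it is therefore at most $t^{1/2}m^{O(1)}$. Apply Theorem 12 and Lemma 6. ◀

## 4 Results Based on the Uniform Collapse

Existing compositions can be used without change. Each corollary below holds if $\mathrm{PH}\ne\mathrm{BPP}^{\mathrm{NP}}$, and more generally if $\overline{\mathrm{SAT}}$ is not constructible. Fix $0<\varepsilon<1$.

▶ **Corollary 13.** *None of the following has a randomized adaptive polynomial Turing kernel with $k^{O(1)}|V(G)|^{1-\varepsilon}$ queries: Clique parameterized by the size of a given vertex cover, $k$-Path, and Treewidth.*

**Proof.** All three problems are in NP. For Clique use [3, Theorem 11]. For the others, disjoint union is an OR- and an AND-cross-composition, respectively [2]. In each case the output has $t\,m^{O(1)}$ vertices and parameter $m^{O(1)}$, so Theorem 12 applies. ◀

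For Clique the exponent is tight: with vertex cover $Z$, it suffices to query $G[Z\cup\{v\}]$ for every vertex $v$.

▶ **Corollary 14.** *For fixed $d\ge2$, $d$-Hitting Set has no admissible protocol of cost $O(k^{d-\varepsilon})$. In particular, Vertex Cover has none of cost $O(k^{2-\varepsilon})$.*

**Proof.** Dell and van Melkebeek [7] reduce the OR of $t$ instances of 3-SAT of length $m$ to an instance of $d$-Hitting Set on $t^{1/d+o(1)}m^{O(1)}$ vertices. This number also bounds $k$. Apply Theorem 12. ◀

▶ **Corollary 15.** *For every constant $\alpha\ge1$, Longest Path has no $\alpha$-approximate kernel of polynomial size, even with randomized, non-uniform reduction and lifting algorithms.*

**Proof.** Lokshtanov et al. [18] give an OR-cross-composition from an NP-hard set whose outputs $(G,k)$ either have a path of length $k$ or have none of length at least $k/\alpha$. Bob first supplies any advice. Alice sends the reduced instance, and Bob returns an optimal solution. Alice lifts it and reports whether she obtains a path of length at least $k/\alpha$. This is a protocol of type (b), so Theorem 12 applies. ◀

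## 5 Limits of the Technique

Section 3 relativizes, by allowing oracle gates in all circuits. For an oracle $O$, fix a standard $\mathrm{NP}^O$-complete set $L^O$ whose instances of length $n$ depend only on oracle strings shorter than $n$. Define
$$Q^O=\{(X,n): X\subseteq\{0,1\}^n,\ X\cap L^O\ne\emptyset\},$$
where $X$ is written as a sorted list. Then $Q^O\in\mathrm{NP}^O$, and $L^O$ OR-cross-composes into $Q^O$.

▶ **Proposition 16.** *Relative to some oracle $O$ we have $\mathrm{NP}\ne\mathrm{coNP}$, while $Q^O$ has a deterministic polynomial Turing kernel with $k^{O(1)}$ queries.*

**Proof.** Kadin [16] gives an oracle relative to which NP has a sparse Turing-complete set $S$ and $\mathrm{PH}\not\subseteq\mathrm P^{\mathrm{NP}[1]}$. The latter implies $\mathrm{NP}\ne\mathrm{coNP}$. Prefix search lists $S$ up to any length $k^{O(1)}$ using $k^{O(1)}$ NP queries of size $k^{O(1)}$, each of which can be put to $Q^O$. With this list, all strings in $X$ can be decided in polynomial time. ◀

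▶ **Theorem 17.** *Let $r$ be a nondecreasing, unbounded, polynomial-time computable integer function with $1\le r(n)\le n$. Relative to some oracle $O$ we have $\Sigma_2^p\not\subseteq\mathrm{BPP}^{\mathrm{NP}}$, while $Q^O$ has a deterministic protocol with $O(r(k))$ rounds and cost $O(k^3)$.*

The proof is in Appendix A. The argument of [7] relativizes, so $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ does hold relative to this oracle.

## 6 Conclusions

Cross-composition gives a uniform collapse for interactive preprocessing whenever the solver answers NP queries or the number of rounds is constant. For arbitrary solvers, constantly many rounds is exactly the range in which a relativizing proof gives this collapse.

It remains open whether the conclusion of Theorem 5 can be improved to $\mathrm{PH}=\mathrm{ZPP}^{\mathrm{NP}}$. A SAT oracle can check that our final circuit accepts no satisfiable instance. We do not know how to certify that it accepts every unsatisfiable one, because this depends on the sampled transcripts being representative.

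## A Proof of Theorem 17

### A.1 Hiding a Function

We store a function so that Alice can evaluate it with Bob's help, while NP queries reveal almost nothing about it.

Fix $n\ge4$ and a finite set $\mathcal X$, and put $C=2^{n^2}$ and $K=2^{n^5}$. A *node* of depth 0 is a function $\mathcal X\to\{0,1\}$. A *bundle* of depth $j$ is a list of $K$ nodes of depth $j$. A node of depth $j\ge1$ consists of a function $h:\mathcal X\to\{1,\dots,C\}$ and $C$ bundles of depth $j-1$. A *cell at $X$* holds the value of one of these functions at $X$.

For $b:\mathcal X\to\{0,1\}$, define the following distributions by induction on the depth.

- At depth 0, the node *planted for $b$* is $b$ itself, and a *decoy* node is a uniformly random function.
- A decoy bundle consists of independent decoy nodes. A bundle planted for $b$ is obtained from it by replacing a uniformly random position with an independent node planted for $b$.
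- In a node of positive depth planted for $b$, the function $h$ is uniform. Put $b_c(X)=b(X)$ if $h(X)=c$, and let all other values $b_c(X)$ be independent uniform bits. Bundle $c$ is planted for $b_c$, using fresh randomness.
- In a decoy node of positive depth, choose a uniform $n$-element set $H\subseteq\{1,\dots,C\}$. The values $h(X)$ are independent. Each $c\in H$ has probability $2/C$, and the remaining probability is spread evenly. The bundles in $H$ are planted for independent uniformly random functions, and the others are decoy bundles.

Decoys do not depend on $b$. A planted object is determined by $b$ and an independent random seed, and for a fixed seed its cells at $X$ depend only on $b(X)$.

We consider DNFs whose terms prescribe the values of cells. The *width* is the largest number of cells in a term. A *query tree* is a decision tree that queries DNFs, and its *weight* is the largest sum of widths along a path.

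▶ **Lemma 18.** *Let $j\le n$, let $B$ be a decoy bundle of depth $j$, and let $B^*$ be obtained from it by planting any fixed $b$. A query tree of weight less than $n^j$ follows different paths on $B$ and $B^*$ with probability at most $2^{-n}$.*

**Proof.** Let $\epsilon_j$ be the supremum of this probability over all $b$ and all such trees. Clearly $\epsilon_0=0$. Let $j\ge1$ and $w=n^j$, and write $\mu$ and $\nu$ for the distributions of planted and decoy *nodes* of depth $j$. We first show that every DNF $F$ of width less than $w$ satisfies
$$\mu(F)\le2C^n\big(\nu(F)+C\epsilon_{j-1}\big).\tag{3}$$

For an $n$-element set $H$, let $F_H$ consist of the terms that use fewer than $n^{j-1}$ cells in each child bundle outside $H$. Every term belongs to some $F_H$.

Fix $H$ and draw a planted node. Independently for each $X$ with $h(X)\notin H$, *move* $X$ with probability $n/(C-n)$. To move $X$, change $h(X)$ to a uniform $c\in H$ and set $b_c(X)=1-b(X)$. Regenerate the child bundles with the same seeds. Only cells at moved elements change. Hence a satisfied term stays satisfied with probability at least $1-wn/(C-n)\ge1/2$.

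For $c\in H$, an element is at $c$ originally with probability $1/C$, and is moved there with probability $1/C$. The two cases give opposite values of $b_c(X)$. Therefore the new $h$ has the distribution it has in a decoy node with set $H$. Moreover, the functions $b_c$ for $c\in H$ are uniform and independent of each other and of $h$.

Now replace the bundles outside $H$ by decoy bundles, one at a time. With everything else fixed, $F_H$ has width less than $n^{j-1}$ in such a bundle. Each replacement therefore changes its probability by at most $\epsilon_{j-1}$. The resulting distribution is $\nu_H$, that of a decoy node with set $H$. Thus $\mu(F_H)\le2(\nu_H(F)+C\epsilon_{j-1})$, and summing over $H$ proves (3).

Next consider a query tree. For each positive answer on the path of $B$, choose a satisfied term. These terms touch the replaced position with probability at most $w/K$. Let $G_B$ be the disjunction of the queries answered negatively on that path. If the chosen terms are untouched and $G_B(B^*)=0$, then the two paths agree.

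Obtain $B'$ from $B$ by putting a fresh *decoy* node at the replaced position. The paths of $B$ and $B'$ first differ at a query that is true on $B$ with probability at most $w/K$. The pair $(B,B')$ is exchangeable, so the paths differ with probability at most $2w/K$. In particular, $\Pr[G_B(B')=1]\le2w/K$.

Once $B$ and the position are fixed, $G_B$ is a DNF of width less than $w$ in the new node. Applying (3), averaging, and using $w\le C$ gives
$$\epsilon_j\le\frac wK+2C^n\Big(\frac{2w}K+C\epsilon_{j-1}\Big)\le5C^{n+1}\Big(\frac1K+\epsilon_{j-1}\Big).$$
Hence $\epsilon_j\le(10C^{n+1})^j/K\le2^{-n}$. ◀

### A.2 The Oracle

We draw $O$ in levels $n\ge4$. Level $n$ is stored bitwise at addresses of length at least $n$, and has two parts.

1. A bundle of depth $r(n)$, planted for the function $b_n$ that maps $X\subseteq\{0,1\}^n$ to 1 exactly when $(X,n)\in Q^O$. The function $b_n$ is determined by the lower levels.
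2. A $2^n\times2^n$ table of bits. Place a single 1 in each row, uniformly and independently. Toss a fair coin $c_n$, and if $c_n=1$, erase the 1 in a uniformly random row.

The language $T=\{1^n:c_n=1\}$ is in $\Sigma_2^p$ relative to $O$, since it asks whether some row is zero.

*The protocol.* On input $(X,n)$, Alice announces $n$. If $n<4$ she also sends $X$. Otherwise Bob names the planted node of the level-$n$ bundle. Alice looks up $h(X)$ in that node and sends it. Bob names the planted node of the corresponding child bundle, and so on. At depth 0 Alice reads $b_n(X)$ and sends it. This takes $r(n)+2$ rounds and has cost $O(n^3)$.

*The separation.* Fix a clocked randomized polynomial-time machine with an $\mathrm{NP}^O$ oracle. On input $1^n$ and with fixed coins, it is a query tree of weight at most $n^a$ that sees only levels up to $n^a$, for some constant $a$. Let $n$ be so large that $r(n)>a$, and condition on all levels below $n$.

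Replace the bundles at levels $m=n^a,n^a-1,\dots,n+1$ by decoy bundles, in this order. When level $m$ is replaced, no other visible part of the oracle depends on its bundle. We may therefore fix all other parts and apply Lemma 18, as $n^a<m^{r(m)}$. The probability that the machine outputs $c_n$ changes by at most $\sum_{m>n}2^{-m}=2^{-n}$ in total.

Now no other visible part depends on the table at level $n$. Compare the paths on this table before and after erasing a 1. Given the full table, the erased row is uniform, so it meets the terms chosen for the positive answers with probability at most $n^a/2^n$. Given the erased table, the position of the missing 1 in its row is uniform, and the same bound applies to that path. Thus the paths differ with probability at most $2n^a/2^n$.

It follows that the machine outputs $c_n$ with probability at most $1/2+o(1)$ over $O$ and its coins, whatever the lower levels are. By Markov's inequality, for large $n$ the conditional probability that it decides $1^n$ with error at most $1/3$ is at most $4/5$. Apply this along a sequence of lengths with $n_{i+1}>n_i^a$. The machine then decides $T$ with probability zero. There are countably many machines, so almost every $O$ satisfies $T\notin\mathrm{BPP}^{\mathrm{NP}^O}$. ◀
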